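# A splitting theorem for marked homology cobordisms, and torsion of order greater than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether homology cobordism groups of 3-manifolds have elements of finite order greater than two. We do not settle this question. We prove a splitting theorem for homology cobordisms that are interval bundles over a collection of knot exteriors, which shows that satellite constructions create no torsion beyond order two. We also show that null-cobordisms with a finite symmetry group freely permuting the boundary components create no odd torsion.

## 1. Introduction

Let $Y$ be an oriented integral homology 3-sphere, and suppose that the connected sum of $n$ copies of $Y$ bounds a smooth homology ball. Lin, Ruberman, and Saveliev [LRS] conjectured that the Rohlin invariant of $Y$ must then vanish, and proved this for a large class of $Y$. The case $n=2$ is Manolescu's theorem [M1], which has been reproved in [RS] using the splitting formula of [LRS]. The general case is due to Lin, Liu, Lu, Shi, and Xu [LLLSX, Theorem C].

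These results leave open which orders occur in the homology cobordism group $\Theta^3_{\mathbb Z}$; see [M2] for background. We know of no element of finite order greater than two. The analogous question for knots goes back to Fox and Milnor [FM]. Torsion of every order does occur in the relative concordance groups of Krushkal and Stees [KS].

The results below fall short of an answer: we neither construct such an element nor prove that none exists. They concern two ways in which one might try to build the required homology ball, by satellite operations and by symmetry.

Fix a subring $R\subset\mathbb Q$, and let $\Theta^3_R$ be the group of $R$-homology spheres modulo smooth $R$-homology cobordism. A *piece* of an $R$-homology sphere is a compact connected codimension zero submanifold whose boundary is a torus. A *marked* homology sphere is one with a finite family of disjoint pieces. Each piece has a canonical replacement by a solid torus, called *pinching*. We write $\bar Y$ for the result of pinching all the pieces of $Y$.

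A *marked* homology ball is an $R$-homology ball in which the pieces of the boundary are the ends of disjointly embedded interval bundles. Marked homology spheres modulo boundaries of marked balls form an abelian group $\mathcal M_R$; see Section 2 for the precise definitions.

**Theorem A.** *Pinching induces a splitting*
$$\mathcal M_R=\Theta^3_R\oplus\mathcal M^{\rm red}_R,$$
*and $\mathcal M_R^{\rm red}$ is a direct sum of cyclic groups, each of infinite order or of order two. If $Y$ has $m$ pieces, then its component in $\mathcal M^{\rm red}_R$ is a sum of at most $m$ generators of these cyclic groups.*

Marked balls are what satellite constructions produce. One starts with a homology ball containing disjoint framed annuli and replaces their neighborhoods by products of knot exteriors with an interval; compare [CHL, CD]. Twisted interval bundles are allowed so as to include the construction used by Kawauchi [K].

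### 1.1. An outline of the proof

The interval bundles in a marked ball can be pinched independently of one another. A single relation in $\mathcal M_R$ therefore gives one relation for each subset of the bundles. We apply this to a relation between indecomposable classes, each represented with as few pieces as possible. Comparing the bundles that meet one summand with those that join two summands, we find that the summands cancel in pairs. The conclusion has the same shape as Lisca's theorem on sums of lens spaces [L], but the proof is elementary.

### 1.2. Applications and further results

**Corollary B.** *Let $Y$ be a marked $R$-homology sphere with $m$ pieces, and let $n\ge1$.*

1. *If $\#_nY$ bounds a marked ball, then $n[\bar Y]=0$ and $\gcd(n,2)\cdot([Y]-[\bar Y])=0$ in $\Theta^3_R$.*
2. *If $Y$ is divisible by $n$ in $\mathcal M_R$ and $n>m$, then $2([Y]-[\bar Y])=0$ in $\Theta^3_R$.*

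Thus, if satellite operations on a null-cobordism produce an element of odd order, that element was already present before they were performed.

We next turn to symmetry. An *$R$-null-cobordism* is a compact connected oriented smooth 4-manifold $W$ with $H_1(W;R)=H_2(W;R)=0$, whose boundary is a non-empty union of $R$-homology spheres. The classes of its boundary components add up to zero in $\Theta^3_R$.

Suppose that a finite group $G$ acts smoothly on $W$, preserving orientation and permuting the boundary components freely. Choose one component from each orbit, and let $y_G\in\Theta^3_R$ be the sum of their classes. Then $|G|\cdot y_G=0$. This is the most obvious source of an element of prescribed order.

**Theorem C.** *Let $R=\mathbb Z$. Then the order of $y_G$ is a power of two. In particular, $y_G=0$ if $|G|$ is odd.*

**Theorem D.** *Let $R=\mathbb Q$, and suppose that the Sylow 2-subgroups of $G$ are cyclic. Then $2y_G=0$.*

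The proof of Theorem C closes up a cobordism between lens spaces to a punctured homology $S^1\times S^3$. The model for this is Zeeman's 2-twist spinning of two-bridge knots [Z]. The same step gives a cancellation result.

**Proposition E.** *Let $L$ be a lens space whose fundamental group has odd prime power order, and let $Y$ be an integral homology sphere. If $Y\#L$ is integrally homology cobordant to $L$, then $[Y]=0$ in $\Theta^3_{\mathbb Z}$.*

An arbitrary homology ball is neither marked nor symmetric, so these results place no restriction on the abstract group $\Theta^3_{\mathbb Z}$. They also leave open the case of actions in which a non-trivial element preserves a boundary component, and the possibility of order four in Theorem C.

### 1.3. Organization of the paper

Section 2 defines the group $\mathcal M_R$. Theorem A and Corollary B are proved in Section 3, Proposition E and Theorem C in Section 4, and Theorem D in Section 5. Two technical statements are postponed: the pinching construction is in Section 6, and a comparison of isotropy representations is in Section 7. All manifolds are smooth, and all manifolds other than quotients by orientation reversing involutions are oriented.

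## 2. Preliminaries

### 2.1. Pieces and bands

Let $A$ be a piece of an $R$-homology sphere $Y$, let $T=\partial A$, and let $A'$ be the closure of $Y-A$. By the Mayer–Vietoris sequence, $H_2(A;R)=0$ and the map
$$H_1(T;R)\longrightarrow H_1(A;R)\oplus H_1(A';R)\tag{1}$$
is an isomorphism. Both summands have positive rank by duality, so each is isomorphic to $R$.

The kernel of $H_1(T;R)\to H_1(A;R)$ is therefore generated by a simple closed curve $\ell$, unique up to isotopy and orientation. To *pinch* $A$ is to replace it by the solid torus $\bar A$ with boundary $T$ and meridian $\ell$. This does not change the map (1), so the result is again an $R$-homology sphere. The solid torus $\bar A$ is not marked.

A *band* in a compact 4-manifold $B$ is a codimension zero submanifold $N$ which is an interval bundle over a compact connected 3-manifold. We require that $N$ meet $\partial B$ exactly in the associated $\partial I$-bundle, and that the rest of $\partial N$ be properly embedded. The components of $N\cap\partial B$ are the *ends* of $N$.

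A *marked ball* is an $R$-acyclic manifold $B$ with marked boundary and a family of disjoint bands whose ends are exactly the pieces of $\partial B$. A band is either a product $A\times I$, with two ends, or a twisted bundle
$$(A\times[-1,1])\big/(a,s)\sim(\tau a,-s),$$
with one end. In the latter case $\tau$ is a free involution of $A$, and it reverses orientation because $B$ is orientable.

### 2.2. The group $\mathcal M_R$

Connected sums of marked spheres are formed in the complement of the pieces. This complement is connected, so the operation is well defined. Let $\mathcal N$ be the set of marked spheres which bound marked balls. Let $Y^\circ$ denote $Y$ with an open ball removed away from the pieces.

**Lemma 2.1.** *The set $\mathcal N$ is closed under connected sum and orientation reversal, and it contains $Y\#-Y$ for every $Y$. If $Y\#Y'$ and $Y'$ belong to $\mathcal N$, then so does $Y$.*

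*Proof.* For the first sentence, use boundary connected sums, orientation reversal, and the marked ball $Y^\circ\times I$.

For the second, let $B$ and $B'$ be marked balls bounded by $Y\#Y'$ and $Y'$. Glue $B$ to $-B'$ along $(Y')^\circ$. The result is $R$-acyclic and has boundary $Y$. The bands of $B$ and $B'$ join up into chains:

- a chain with two ends on $Y$ is a product band;
- a chain with one end on $Y$ terminates in a twisted band, and is itself a twisted band;
- a chain with no ends on $Y$ lies in the interior, and we forget it. ∎

It follows that the condition $Y\#-Y'\in\mathcal N$ is an equivalence relation. The equivalence classes form an abelian group $\mathcal M_R$, in which the class of $Y$ vanishes exactly when $Y\in\mathcal N$.

Forgetting the marking defines a homomorphism $F:\mathcal M_R\to\Theta^3_R$. It is a left inverse to the map $\Theta^3_R\to\mathcal M_R$ given by the empty marking. We use the latter to regard $\Theta^3_R$ as a subgroup of $\mathcal M_R$.

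### 2.3. Null-cobordisms

**Lemma 2.2.** *Let $W$ be a compact connected 4-manifold whose boundary is a non-empty union of integral homology spheres. If $H_1(W;\mathbb Z)=0$ and $b_2(W)=0$, then $W$ is a $\mathbb Z$-null-cobordism.*

*Proof.* We have $H_2(W)\cong H^2(W,\partial W)\cong H^2(W)$. The last group vanishes by the universal coefficient theorem. ∎

Removing neighborhoods of a tree of arcs that joins the boundary components turns an $R$-null-cobordism into an $R$-homology ball. This is why the classes of the boundary components add up to zero.

We will also need the following standard fact.

**Lemma 2.3.** *A finite subgroup of $SO(4)$ which is cyclic or has odd order lies in a maximal torus.*

*Proof.* The cyclic case is clear. A subgroup of odd order lifts isomorphically to the double cover $S^3\times S^3$. Its two projections are odd order subgroups of $S^3$. These are cyclic, so each lies in a circle. ∎

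## 3. Proof of Theorem A

### 3.1. The reduced group

The following result is proved in Section 6.

**Proposition 3.1.** *Let $B$ be a marked ball and $E$ any subset of its bands. Pinch all the pieces of $\partial B$ except the ends of the bands in $E$. Then the resulting marked sphere bounds a marked ball.*

Taking $E=\emptyset$, we see that $Y\mapsto\bar Y$ induces a homomorphism $\mathcal M_R\to\Theta^3_R$. It is the identity on $\Theta^3_R$. Let $\mathcal M_R^{\rm red}$ be its kernel. This gives the splitting in Theorem A, and the component of $Y$ in $\mathcal M^{\rm red}_R$ is
$$\langle Y\rangle=[Y]-[\bar Y].$$

Every $x\in\mathcal M_R^{\rm red}$ has the form $\langle Y\rangle$. Let $\|x\|$ be the least number of pieces of such a $Y$. Then $\|{-x}\|=\|x\|$ and $\|x+x'\|\le\|x\|+\|x'\|$, and $\|x\|=0$ only when $x=0$.

**Definition 3.2.** A non-zero element $x\in\mathcal M^{\rm red}_R$ is *prime* if it is not a sum $x'+x''$ of non-zero elements with $\|x'\|+\|x''\|\le\|x\|$.

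The negative of a prime is prime. By induction on $\|x\|$, every $x$ is a sum of at most $\|x\|$ primes.

### 3.2. The proof

**Lemma 3.3.** *Suppose that $x_1+\dots+x_n=0$, where the $x_v$ are primes, not necessarily distinct. Then the indices can be partitioned into pairs $\{v,w\}$ with $x_v=-x_w$.*

*Proof.* Write $x_v=\langle Y_v\rangle$, where $Y_v$ has exactly $\|x_v\|$ pieces. Let $Z$ be the unmarked sphere $-(\bar Y_1\#\cdots\#\bar Y_n)$. By hypothesis, $Y_1\#\cdots\#Y_n\#Z$ bounds a marked ball $B$.

For a set $E$ of bands of $B$, let $Y_v^E$ be obtained from $Y_v$ by pinching all the pieces other than the ends of the bands in $E$. Proposition 3.1 gives $\sum_v[Y_v^E]+[Z]=0$. Pinching the remaining pieces of $Y_v^E$ yields $\bar Y_v$, so this reads
$$\sum_v\,\langle Y_v^E\rangle=0\qquad\text{for every }E.\tag{2}$$

*Step 1.* No band has all of its ends in a single $Y_v$. If one did, we could apply (2) to the set $E$ of all the other bands and obtain
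$$\langle Y_v^E\rangle=-\sum_{w\ne v}x_w=x_v.$$
This is impossible, because $Y_v^E$ has fewer than $\|x_v\|$ pieces. In particular, $B$ has no twisted bands.

*Step 2.* For $v\ne w$, let $E_{vw}=E_{wv}$ be the set of bands joining $Y_v$ to $Y_w$, and put $x_{vw}=\langle Y_v^{E_{vw}}\rangle$. Applying (2) to $E=E_{vw}$ gives
$$x_{vw}+x_{wv}=0.$$
Applying (2) to $E=\bigcup_{w\neq v}E_{vw}$, with $v$ fixed, gives
$$x_v+\sum_{w\ne v}x_{wv}=0.$$
Therefore
$$x_v=\sum_{w\ne v}x_{vw},\qquad \|x_{vw}\|\le|E_{vw}|,\qquad \sum_{w\ne v}|E_{vw}|=\|x_v\|.\tag{3}$$

*Step 3.* Suppose that $0<|E_{vw}|<\|x_v\|$ for some $v$ and $w$. Put $x'=x_{vw}$ and $x''=x_v-x'$. By (3),
$$\|x'\|\le|E_{vw}|\qquad\text{and}\qquad\|x''\|\le\|x_v\|-|E_{vw}|.$$
Both bounds are smaller than $\|x_v\|$, so neither $x'$ nor $x''$ equals $x_v$. Hence both are non-zero, which contradicts the primality of $x_v$.

Thus for each $v$ there is exactly one $w$ with $E_{vw}\ne\emptyset$. This defines the pairing, and $x_v=x_{vw}=-x_{wv}=-x_w$. ∎

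Choose one prime from each set $\{x,-x\}$ of primes. Assign to it a copy of $\mathbb Z$ if $x\neq -x$, and a copy of $\mathbb Z/2$ if $x=-x$. The direct sum of these groups maps onto $\mathcal M^{\rm red}_R$.

A non-zero element of the kernel would give a non-empty relation among primes in which no two terms are negatives of each other. Lemma 3.3 rules this out, so the map is an isomorphism. Finally, if $Y$ has $m$ pieces then $\|\langle Y\rangle\|\le m$, so $\langle Y\rangle$ is a sum of at most $m$ primes. This completes the proof of Theorem A. ∎

*Proof of Corollary B.* In case (1), we have $n[\bar Y]=0$ and $n\langle Y\rangle=0$. By Theorem A, the latter implies $\gcd(n,2)\langle Y\rangle=0$.

In case (2), the coordinates of $\langle Y\rangle$ in the infinite cyclic summands are divisible by $n$, and have absolute value at most $m<n$. Hence they vanish, and $2\langle Y\rangle=0$.

In both cases we conclude by applying the homomorphism $F$. ∎

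## 4. Proof of Theorem C

### 4.1. Closing up a lens space cobordism

**Lemma 4.1.** *Let $V$ be a compact connected 4-manifold with boundary*
$$L_0\sqcup L_1\sqcup Y_1\sqcup\dots\sqcup Y_k,\qquad k\ge1,$$
*where the $Y_j$ are integral homology spheres and the $L_i$ are lens spaces with fundamental group of odd order. Suppose that $b_2(V)=0$, and that both maps $H_1(L_i)\to H_1(V)$ are isomorphisms. Suppose also that there is an orientation reversing diffeomorphism $f:L_0\to L_1$ which induces $\pm1$ on $H_1(V)$ under these isomorphisms. Then $\sum_j[Y_j]=0$ in $\Theta^3_{\mathbb Z}$.*

*Proof.* Complex conjugation of both coordinates in $\mathbb C^2$ induces an orientation preserving diffeomorphism of $L_0$ which acts by $-1$ on $H_1(L_0)$. Composing with it if necessary, we may assume that $f$ induces $-1$.

Glue $L_0$ to $L_1$ by $f$ to obtain a manifold $X$. Since $H_1(V)$ has odd order,
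$$H_1(X)\cong\mathbb Z\oplus H_1(V)/2H_1(V)=\mathbb Z.$$
Let $W'$ be the result of surgery on a loop generating this group. Then $H_1(W')=0$.

Since $b_1(V)=0$ and $V$ has $k+2$ boundary components, $b_3(V)=k+1$. Hence $\chi(X)=\chi(V)=-k$ and $\chi(W')=2-k$. Since $b_3(W')=k-1$, it follows that $b_2(W')=0$. By Lemma 2.2, $W'$ is a $\mathbb Z$-null-cobordism of $Y_1\sqcup\dots\sqcup Y_k$. ∎

*Proof of Proposition E.* Attach a 3-handle to the homology cobordism along the sphere separating $Y$ from $L$. The result is a manifold $V$ as in Lemma 4.1, with $k=1$ and with $f$ the identity map of $L$. The induced automorphism $u$ of the cyclic group $H_1(L)$ preserves the linking form, so $u^2=1$. The order of this group is an odd prime power, so $u=\pm1$. Lemma 4.1 now applies. ∎

### 4.2. The proof

For a subgroup $P\subset G$, we have $y_P=[G:P]\,y_G$. It therefore suffices to prove that $y_P=0$ whenever $P$ is a $p$-group with $p$ odd. Indeed, applying this to the Sylow subgroups shows that the order of $y_G$ is prime to every odd $p$.

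We use induction on $|P|$, the case of the trivial group being clear. Suppose that $P\neq1$.

Let $\hat W$ be obtained from $W$ by coning off each boundary component. It has the integral homology of $S^4$, and it admits an equivariant triangulation [I]. By Smith theory [B, Chapter III], the fixed set of any non-trivial subgroup of $P$ is a mod $p$ homology sphere, with Euler characteristic congruent to $2$ modulo $p$. In particular, it is non-empty.

Since $P$ permutes the boundary components freely, this fixed set is a closed submanifold of the interior of $W$. Since $p$ is odd, its normal bundle has a complex structure, so its components are points and orientable surfaces. Thus the fixed set is either a 2-sphere or a pair of points.

In particular, $P$ has a fixed point, and so embeds in $SO(4)$. By Lemma 2.3 it is abelian. There are two cases.

**Case 1: some subgroup $C\subset P$ of order $p$ fixes a 2-sphere.**

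The normal bundle $\nu$ of this sphere is a complex line bundle on which $C$ acts by scalars. Since $P$ is abelian, it acts complex linearly on $\nu$. The map $v\mapsto v^{\otimes p}$ identifies $\nu/C$ with $\nu^{\otimes p}$. Using an invariant tubular neighborhood, we obtain a smooth structure on $W/C$ for which $P/C$ acts smoothly. This action permutes the boundary components freely, with the same orbit representatives as before.

Since $C$ has a fixed point, the map $\pi_1(W)\to\pi_1(W/C)$ is onto [B, Section II.6]. Hence $H_1(W/C)=0$. The transfer gives $b_2(W/C)=0$. By Lemma 2.2, $W/C$ is a $\mathbb Z$-null-cobordism, and $y_P=0$ by induction.

**Case 2: every subgroup of order $p$ fixes exactly two points.**

Then $P$ fixes exactly two points $x_0$ and $x_1$, and acts freely elsewhere. Being a subgroup of a maximal torus which acts freely on $S^3$, it is cyclic. The following result is proved in Section 7.

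**Proposition 4.2.** *In this situation there is a $P$-equivariant orientation reversing linear isometry $T_{x_0}W\to T_{x_1}W$.*

Remove invariant open balls around $x_0$ and $x_1$, and let $V$ be the quotient of the remainder by $P$. Its boundary consists of two lens spaces $L_0$ and $L_1$, together with one homology sphere for each orbit of boundary components of $W$.

The covering space has vanishing $H_1$ and $H_2$. Hence $b_2(V)=0$, and the covering identifies each of $H_1(V)$, $H_1(L_0)$, and $H_1(L_1)$ with $P$. Proposition 4.2 provides an orientation reversing diffeomorphism $L_0\to L_1$ which induces the identity on $P$. Lemma 4.1 now gives $y_P=0$. ∎

## 5. Proof of Theorem D

We use the following consequence of Lisca's classification [L, Theorem 1.1]. *If a connected sum of lens spaces bounds a rational homology ball, then its summands can be partitioned into sets of one or two, each of whose sums bounds a rational homology ball.*

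**Lemma 5.1.** *If $y\in\Theta^3_{\mathbb Q}$ is a sum of classes of lens spaces and has finite order, then $2y=0$.*

*Proof.* Write $y=[L_1]+\dots+[L_r]$ with $r$ minimal. Then $[L_i]\ne0$ for all $i$, and $[L_i]+[L_j]\ne0$ for $i\ne j$. Apply Lisca's theorem to a vanishing multiple of this sum. Every set in the partition must consist of two copies of the same $L_i$. Hence $2[L_i]=0$ for all $i$. ∎

Let $P$ be a Sylow subgroup of $G$. By hypothesis and Lemma 2.3, the isotropy group $\Gamma\subset P$ of each point of $W$ lies in a maximal torus of $SO(4)$. A non-trivial such $\Gamma$ either fixes a plane in the tangent space and rotates its orthogonal complement, or fixes only the origin.

There are finitely many points of the second kind. Remove an invariant family of small open balls around them, and call the remainder $W_0$.

The points of $W_0$ with non-trivial isotropy form a properly embedded surface, whose isotropy groups rotate the normal planes. The quotient $W_0/P$ is therefore a smooth manifold. For isotropy of order $m$, charts are given in the normal planes by $re^{i\theta}\mapsto re^{im\theta}$. The transfer shows that $b_1(W_0/P)=b_2(W_0/P)=0$.

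Each new boundary component of $W_0/P$ has the form $S^3/\Gamma$, with $\Gamma$ in a maximal torus. It is a rational homology sphere and a union of two solid tori, hence a lens space or $S^3$. Thus $W_0/P$ is a $\mathbb Q$-null-cobordism, and $y_P$ is a sum of classes of lens spaces.

Since $|P|\,y_P=0$, Lemma 5.1 gives
$$2\,[G:P]\,y_G=2y_P=0.$$
The indices of the Sylow subgroups have no common prime factor, so $2y_G=0$. ∎

## 6. Pinching bands

In this section we prove Proposition 3.1. It suffices to treat one band $N$ at a time. Let $C$ be the closure of $B-N$, and let $S=C\cap N$. Homology is taken with coefficients in $R$.

We will construct an interval bundle $\bar N$, containing $S$ in the same way as $N$ does, whose ends are the pinched ends of $N$. We will check that the maps
$$H_*(S)\to H_*(N)\qquad\text{and}\qquad H_*(S)\to H_*(\bar N)\tag{4}$$
are surjective and have the same kernel. The Mayer–Vietoris sequence then shows that $C\cup\bar N$ is $R$-acyclic, because $C\cup N$ is. The other bands are unaffected.

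If $N=A\times I$, we take $\bar N=\bar A\times I$. The assertion about (4) follows from Section 2.1.

Now let $N$ be the twisted band associated with a free orientation reversing involution $\tau$ of $A$. The Lefschetz number of $\tau$ vanishes, so $\tau$ acts trivially on $H_1(A;\mathbb Q)\cong\mathbb Q$. The quotient $\partial A/\tau$ is a Klein bottle. Hence there are coordinates $\partial A=S^1\times S^1$ in which
$$\tau(z,w)=(-z,\bar w).$$

The $w$-circle is reversed by $\tau$, so it vanishes in $H_1(A;\mathbb Q)$ and is the curve $\ell$. The same formula therefore extends $\tau$ to a free involution of $\bar A=S^1\times D^2$. We let $\bar N$ be the corresponding twisted interval bundle.

The manifolds $S$, $N$, and $\bar N$ deformation retract onto $\partial A/\tau$, $A/\tau$, and $\bar A/\tau$, respectively. We have
$$H_1(\partial A/\tau)=R\,g\oplus(R/2R)\,\ell,\qquad H_2(\partial A/\tau)=0,$$
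where $g$ is the image of half of the $z$-circle.

The module $H_1(A/\tau)$ is generated by $g$ and the image of $H_1(A)$. That image is generated by the class $2g$ of the $z$-circle. Thus $H_1(A/\tau)$ is cyclic on $g$. It has rank one by the transfer, so it is free on $g$.

The manifold $A/\tau$ has the homotopy type of a 2-complex. Hence $H_2(A/\tau)$ is free, and it vanishes by the transfer. The same statements hold for $\bar A/\tau$. Both maps in (4) are therefore surjective, with kernel generated by $\ell$. ∎

## 7. The isotropy representations

In this section we prove Proposition 4.2. The argument is that of Atiyah, Bott, and Milnor for actions on homology spheres [AB, Section 7]. We include it because our manifold has boundary.

Let $n=|P|$, and fix a generator $g$ of $P$. Identify $T_{x_0}W$ with $\mathbb C^2$ preserving orientation, and $T_{x_1}W$ with $\mathbb C^2$ reversing orientation. We may do this so that $g$ acts diagonally, with weights $(a,b)$ and $(a',b')$ respectively. The weights are units modulo $n$.

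Cap off the boundary of $W$ equivariantly, using copies of one compact 4-manifold for each orbit of boundary components. The second real cohomology of the resulting closed manifold is the orthogonal sum of the contributions of the caps, and $P$ permutes these freely. Hence the equivariant signature of every non-trivial element vanishes.

The only fixed points of such an element are $x_0$ and $x_1$. The $G$-signature theorem [AS] therefore gives
$$\cot\frac{\pi ak}{n}\,\cot\frac{\pi bk}{n}\;=\;\cot\frac{\pi a'k}{n}\,\cot\frac{\pi b'k}{n},\qquad 0<k<n.\tag{5}$$
None of these factors vanishes, because $n$ is odd.

We use Franz's independence lemma [C, (30.1)]. *Let integers $e_j$ be given for $j\in(\mathbb Z/n)^\times$. Suppose that $e_j=e_{-j}$, that $\sum_j e_j=0$, and that $\prod_j(\xi^j-1)^{e_j}=1$ for every $n$-th root of unity $\xi\ne1$. Then all the $e_j$ vanish.*

Let $m_j$ be the multiplicity of $j$ in the list $(a,-a,b,-b)$, minus its multiplicity in the list $(a',-a',b',-b')$. For $\xi=e^{2\pi ik/n}$, we have
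$$\cot^2\frac{\pi ak}{n}=\frac{(\xi^{2a}-1)(\xi^{-2a}-1)}{(\xi^{a}-1)^2(\xi^{-a}-1)^2}.$$
Squaring (5) shows that the integers $e_j=m_{j/2}-2m_j$ satisfy the hypotheses of Franz's lemma. Hence $m_{j/2}=2m_j$ for all $j$. Choosing $j$ with $|m_j|$ maximal, we conclude that all the $m_j$ vanish.

After interchanging the two complex coordinates if necessary, we therefore have $a'=\epsilon a$ and $b'=\epsilon'b$ with $\epsilon,\epsilon'=\pm1$. Equation (5) forces $\epsilon=\epsilon'$.

Interchanging the coordinates preserves the orientation of $\mathbb C^2$, and so does conjugating both of them. Thus the two representations on $\mathbb C^2$ are related by an orientation preserving equivariant isometry. By our choice of identifications, this isometry reverses orientation as a map $T_{x_0}W\to T_{x_1}W$. ∎
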